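\documentclass[a4paper, reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,hyperref,tikz-cd}

\title[Normed nilpotence at the characteristic]{Nilpotence for normed motivic spectra at the characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Normed motivic spectra, nilpotence, geometric fixed points}
\subjclass[2020]{14F42, 55P43}

\newcommand{\bz}{\mathbb Z}
\newcommand{\bq}{\mathbb Q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\one}{\mathbf 1}
\newcommand{\cx}{\mathcal X}
\newcommand{\cy}{\mathcal Y}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\NAlg}{\mathrm{NAlg}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\HZ}{\mathrm H\mathbb Z}
\newcommand{\GW}{\mathrm{GW}}
\DeclareMathOperator{\NSym}{NSym}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Th}{Th}
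\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\begin{document}

\begin{abstract}
We show that algebraic cobordism detects nilpotence in $p$-local normed motivic spectra in characteristic $p$, and that motivic cohomology does not. In particular, the motivic May nilpotence conjecture fails over every base with a positive residue characteristic. The proofs rest on a computation of free normed spectra, which also gives a model for normed spectra at the characteristic. In addition we give a rational model, patterned on Wimmer's for equivariant ring spectra.
\end{abstract}

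\maketitle
\tableofcontents

\section{Introduction}

A ring spectrum whose complex bordism vanishes is zero \cite{DHS}. With more commutativity a weaker theory suffices: an $E_\infty$-ring vanishes as soon as its integral homology does, as conjectured by May and proved by Mathew--Naumann--Noel \cite{MNN}. Hahn added that a $K(n-1)$-acyclic $E_\infty$-ring is $K(n)$-acyclic \cite{Hahn}. In motivic homotopy theory an $E_\infty$-structure is too weak for such conclusions. For instance, inverting the Hopf map $\eta$ in the sphere produces a non-zero $E_\infty$-ring without algebraic cobordism. The appropriate notion is that of a \emph{normed spectrum} of Bachmann--Hoyois \cite{norms}, which has multiplicative transfers along finite \'etale maps.

The motivic form of May's conjecture is the implication
\begin{equation}\label{eq:may}
	E\otimes\HZ\simeq 0\quad\Longrightarrow\quad E\otimes\MGL\simeq 0
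\end{equation}
for normed spectra $E$ over a scheme $S$. Bachmann and Hahn proved it after inverting all residue characteristics of $S$ \cite[Theorem 1.2]{BHahn}. They call an element $x\in\pi_{**}R$ of a normed spectrum \emph{normed nilpotent} if every normed $R$-algebra in which $x$ is invertible is zero. They ask when this is detected by $\HZ$, and whether the analogue of Hahn's theorem holds \cite[Questions 1.8 and 1.15]{BHahn}. Their argument uses power operations at a prime invertible on $S$, so the situation at the characteristic remained open. That is the case we settle here.

We also give a rational model for normed spectra, whose method comes from equivariant homotopy theory. Wimmer \cite{Wimmer} showed that, once the group order is inverted, a genuine commutative $G$-ring spectrum amounts to its geometric fixed points together with norm maps between them (see \cite{BDL} for a global version). He computes the geometric fixed points of a free algebra as a sum indexed by homomorphisms from subgroups of $G$ to symmetric groups, and then compares monads. Motivically, these homomorphisms become \'etale algebras, and there are two situations in which the orders of the symmetric groups do no harm. With rational coefficients, the only Galois symmetry which survives is complex conjugation, and it contributes one norm map. At the characteristic none survives, and even the $p$-torsion in the symmetric groups is invisible. Free normed spectra are then polynomial, and this has strong consequences for nilpotence.

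\subsubsection*{Summary of results}
All schemes are noetherian and of finite dimension. The first result is that the nilpotence theorem of \cite{DHS} holds for normed spectra at the characteristic.

\begin{Theorem}\label{thm:A}
Let $S$ be an $\Fp$-scheme and $E$ a $p$-local normed spectrum over $S$. If $E\otimes\MGL\simeq 0$, then $E\simeq 0$. Consequently, an element of $\pi_{**}E$ is normed nilpotent if and only if its image in $\pi_{**}(E\otimes \MGL)$ is.
\end{Theorem}

The second is that cobordism cannot be replaced by motivic cohomology.

\begin{Theorem}\label{thm:B}
Let $S$ be a scheme and $p$ a prime which is not invertible on $S$. There is a normed spectrum $E$ over $S$ with $p=0$ in $\pi_{0,0}E$ such that
\[
	E\otimes\HZ\simeq 0\quad\text{and}\quad E\otimes\MGL\not\simeq 0.
\]
Over an $\Fp$-scheme one can take $E=\KGL/p$.
\end{Theorem}

Together with the theorem of Bachmann--Hahn, this decides May's conjecture over every base.

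\begin{Corollary}
The implication \eqref{eq:may} holds for all normed spectra over $S$ if and only if $S$ is a $\bq$-scheme.
\end{Corollary}

The failure occurs at every height. Let $K(n)$, for $0\leq n\leq\infty$, be the Morava $K$-theories, defined as localized quotients of $\MGL_{(p)}$ (Definition \ref{def:morava}).

\begin{Theorem}\label{thm:C}
Let $S$ be a non-empty $\Fp$-scheme.
\begin{itemize}
\item[(i)] Each $K(n)$ is a non-zero normed spectrum. We have $K(m)\otimes K(n)\simeq 0$ for $m\neq n$, and $\HZ\otimes K(n)\simeq 0$ for $0<n<\infty$.
\item[(ii)] A $p$-local normed spectrum $E$ is zero if and only if $E\otimes K(n)\simeq 0$ for all $0\leq n\leq\infty$.
\end{itemize}
In particular, no height can be omitted in (ii), and the analogue of Hahn's theorem fails for every $n\geq 1$.
\end{Theorem}

Alongside these statements we prove the following pair of models. We write $E^\pm$ for the plus and minus parts of a rational motivic spectrum, and $\Phi$ for the geometric fixed points of the norm, constructed in Section \ref{sec:rational}.

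\begin{Theorem}\label{thm:D}
\begin{itemize}
\item[(i)] If $2$ is invertible on $S$, then rational normed spectra over $S$ are equivalent to triples consisting of $E_\infty$-rings $E^+$ and $E^-$ in the plus and minus parts and a $C_2$-equivariant $E_\infty$-map $\Phi(E^+)\rightarrow E^-$.
\item[(ii)] Over an algebraic extension of $\Fp$, connective cellular normed $\KGL_{(p)}$-algebras are equivalent to animated commutative $\bz_{(p)}$-algebras.
\end{itemize}
\end{Theorem}

\begin{Remark}
The closest precursors are the following. Morel--Voevodsky observed that the \'etale classifying space of $\bz/p$ is contractible in characteristic $p$ \cite[Section 4.3]{MV}. Bachmann used this to show that $p$-local motivic mapping spaces are strictly commutative \cite{Bstrict}, and the weight zero case of Proposition \ref{prop:poly} is essentially his. Bachmann--Hopkins \cite{BHop} compare normed and derived algebra at the characteristic in their computation of the motivic Steenrod algebra. We do not use that paper, and we claim no priority for Section \ref{sec:char} where the two overlap. The plus part of Theorem \ref{thm:D}(i) reflects the uniqueness of norms in the presence of \'etale descent \cite[Appendix C]{norms}.
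\end{Remark}

Let us outline how the nilpotence results arise. In characteristic $p$, the free $p$-local normed spectrum on a Tate sphere $T^d$ is a polynomial ring. Hence one can kill or invert any class of degree $(2d,d)$ without leaving normed spectra, which produces the examples in Theorems \ref{thm:B} and \ref{thm:C}. It also follows that the free normed spectrum on a finite complex with cells $\Sigma T^d$ is finite, like an exterior algebra. On the other hand, the vanishing of $E\otimes\MGL$ forces the unit of $E$ to factor through such a complex, and so the unit is nilpotent. Using extended powers in this way goes back to Nishida \cite{Nishida}, and their vanishing on odd objects is familiar from Kimura's finite dimensional motives \cite{Kimura}.

\subsubsection*{Generalizations}
Theorems \ref{thm:A} and \ref{thm:C} say nothing about primes invertible on $S$, where free normed spectra are far from polynomial. The spectrum $K(\infty)$ is $\HZ/p$ whenever the Hopkins--Morel equivalence holds at the characteristic. This should follow from \cite{BHop} by the method of \cite{Hoyois}, but we neither prove nor use it.

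\section{Preliminaries}

We write $\SH(S)$ for the $\infty$-category of motivic spectra, with smash product $\otimes$ and unit $\one$, and $T=S^{2,1}$ for the Tate sphere. The objects $T^d$, $d\in\bz$, are compact. For a ring spectrum $E$ we put $E_*=\bigoplus_d\pi_{2d,d}E$. The category of smooth $S$-schemes of finite type is $\Sm_S$, and $\HZ$ is Spitzweck's motivic cohomology spectrum \cite{Spitzweck}.

\subsection{Normed spectra}
A finite \'etale map $f:Y\rightarrow X$ has a symmetric monoidal \emph{norm} $f_\otimes:\SH(Y)\rightarrow\SH(X)$. It preserves sifted colimits and is compatible with base change and composition. For a split cover it is the smash product, and $f_\otimes T\simeq\Th(f_*\mathcal O_Y)$ \cite[Sections 4--6]{norms}. A \emph{normed spectrum} over $S$ is a motivic spectrum $E$ with coherent maps $f_\otimes E_Y\rightarrow E_X$ for all finite \'etale maps $f$ in $\Sm_S$. We use the following facts about the $\infty$-category $\NAlg(S)$ of normed spectra.

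\begin{itemize}
\item[(N1)] It is presentable. The forgetful functor to $\SH(S)$ is conservative and preserves limits and sifted colimits, so it is monadic. The forgetful functor to $E_\infty$-rings preserves colimits, so pushouts are relative tensor products. Pushforward along a morphism of base schemes preserves normed spectra \cite[Proposition 7.6]{norms}.
\item[(N2)] Norms preserve $p$-local and rational equivalences, and $\one_{(p)}$ and $\one_\bq$ are normed \cite[Section 12]{norms}. Hence $p$-localization and rationalization are localizations of $\NAlg(S)$.
\item[(N3)] The spectra $\KGL$ and $\MGL$ are normed \cite[Theorems 15.22 and 16.19]{norms}.
\end{itemize}

\subsection{Extended powers}
Let $\cx$ be a presheaf of spaces on $\Sm_S$ and $F$ an object of $\SH(\cx)=\lim_{X\rightarrow\cx}\SH(X)$. With $\pi_X:X\rightarrow S$ the structure map, we set
\[
	C(\cx;F)=\colim_{X\rightarrow\cx}\,(\pi_X)_\sharp F_X\in\SH(S).
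\]
The functor $\cy\mapsto C(\cy;F)$ on presheaves over $\cx$ preserves colimits. Suppose that $q:\cy\rightarrow\cx$ is representable by smooth morphisms $q_X$. Then the objects $(q_X)_\sharp\one$ form an object $q_\sharp\one$ of $\SH(\cx)$, and the projection formula gives
\begin{equation}\label{eq:proj}
	C(\cy;F)\simeq C(\cx;q_\sharp\one\otimes F).
\end{equation}
If the $q_X$ are finite \'etale, then $q_\sharp\one$ is a dualizable coalgebra. It therefore has a Becker--Gottlieb transfer $\one\rightarrow q_\sharp\one$, whose composite with the counit is the Euler characteristic $\chi(q)$. We obtain a map
\[
	\tau:C(\cx;F)\rightarrow C(\cy;F).
\]
It is natural under base change in $\cx$, and it is the diagonal for a split cover.

For a finite group $G$, let $BG$ be the presheaf of groupoids of \'etale $G$-torsors. Thus $B\Sigma_n$ classifies finite \'etale covers $f:Y\rightarrow X$ of degree $n$. For $M\in\SH(S)$ the norms $f_\otimes M_Y$ form an object $N_nM$ of $\SH(B\Sigma_n)$, and the \emph{extended power} of $M$ is $D_nM=C(B\Sigma_n;N_nM)$. The free normed spectrum on $M$ is
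\begin{equation}\label{eq:free}
	\NSym(M)\simeq\bigoplus_{n\geq 0}D_nM,
\end{equation}
see \cite[Section 16.4]{norms} and \cite{BEH}. The structure map of this colimit at a cover $f$ is the norm along $f$ of the universal map $M\rightarrow\NSym(M)$. In particular, the $n$-th power of the universal map is the map
\[
	\iota:M^{\otimes n}\rightarrow D_nM
\]
induced by the trivial cover $S\rightarrow B\Sigma_n$.

\subsection{Oriented ring spectra}\label{sec:oriented}
Fix a prime $p$ and let $L$ be the Lazard ring, which maps to $\MGL_*$. As in \cite[Section 3.4]{BHahn} we choose polynomial generators $x_i$ of $L_{(p)}$, of weight $i\geq1$, such that the elements $v_0=p$ and $v_j=x_{p^j-1}$ satisfy
\[
	[p](t)\equiv v_nt^{p^n}\pmod{v_0,\dots,v_{n-1},t^{p^n+1}}.
\]
Over a field of characteristic zero, the Hopkins--Morel--Hoyois theorem gives
\begin{equation}\label{eq:HM}
	\MGL_{(p)}/(x_1,x_2,\dots)\simeq\HZ_{(p)},
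\end{equation}
see \cite[Theorem 7.12]{Hoyois} and \cite[Section 3.4]{BHahn}.

A formal group law over a $\bz_{(p)}$-algebra has \emph{height $n$} if $v_j=0$ for $j<n$ and, in case $n<\infty$, the element $v_n$ is a unit. Strictly isomorphic laws have the same height and the same $v_n$. Conversely, by Lazard's theorem, the scheme of strict isomorphisms between two laws of height $n$ with the same $v_n$ is faithfully flat \cite{Lazard}, \cite[Section 5]{Goerss}. It is a point for $n=0$, a pro-finite \'etale cover for $0<n<\infty$, and an infinite dimensional affine space for $n=\infty$.

For an oriented commutative ring spectrum $B$ we have $\pi_{**}(B\otimes\MGL)=(\pi_{**}B)[b_1,b_2,\dots]$. The ring $B_*[b_1,b_2,\dots]$ classifies strict isomorphisms out of the formal group law of $B$ \cite[Section 6]{NSO}. In particular, \emph{a commutative ring spectrum with two orientations of different heights is zero}.

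\section{The rational model}\label{sec:rational}

In this section $2$ is invertible on $S$. Here the equivariant argument carries over almost literally, and we present this case first. Recall the splitting $\SH(X)_\bq\simeq\SH(X)^+\times\SH(X)^-$, which is compatible with $\otimes$, pullback and $f_\sharp$. \'Etale covering sieves become equivalences in the plus part \cite[Theorem 16.2.18]{CD}, and real \'etale covering sieves become equivalences in the minus part \cite[Theorem 35]{Breal}. In particular, $\SH(X)^-$ vanishes if $-1$ is a square on $X$.

\subsection{The comparison functor}
Let $c:S'\rightarrow S$ be the double cover obtained by adjoining $\sqrt{-1}$. For a rational spectrum $M$ we define
\[
	\Phi(M)=(c_\otimes c^*M)_\bq^-.
\]
It carries an action of the group $C_2$ of deck transformations.

\begin{Lemma}
The functor $\Phi:\SH(S)_\bq\rightarrow(\SH(S)^-)^{BC_2}$ is symmetric monoidal, preserves colimits and factors through the plus part.
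\end{Lemma}
\begin{proof}
It is symmetric monoidal by (N2), and it preserves sifted colimits and the zero object. By the distributivity law \cite[Section 5]{norms}, the norm $c_\otimes(A\oplus B)$ is the sum of $c_\otimes A$, $c_\otimes B$ and a term in the image of $c_\sharp$. Since $\SH(S')^-=0$, the last term has no minus part, so $\Phi$ preserves sums. For the same reason $c^*M\simeq c^*M^+$.
\end{proof}

\begin{Definition}
Let $\mathcal A(S)$ be the $\infty$-category of triples $(A^+,A^-,\nu)$, where $A^\pm\in\CAlg(\SH(S)^\pm)$ and $\nu:\Phi(A^+)\rightarrow A^-$ is a $C_2$-equivariant map of $E_\infty$-rings. The action on $A^-$ is trivial.
\end{Definition}

On normed spectra $c_\otimes$ is left adjoint to $c^*$ \cite[Section 8]{norms}. The counit $c_\otimes c^*E\rightarrow E$ is invariant under deck transformations. For rational $E$, its minus part is the \emph{norm map} $\nu:\Phi(E^+)\rightarrow E^-$. This defines a functor $\NAlg(S)_\bq\rightarrow\mathcal A(S)$.

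\begin{Remark}
Over $\mathbb R$ the minus part is the geometric fixed point spectrum of the $C_2$-equivariant Betti realization. That realization commutes with norms \cite[Section 11]{norms}, so $\Phi(E^+)$ is the complex realization of $E$. Thus $\nu$ goes from the complex to the real realization, and it is the norm map for $e\leq C_2$ of \cite{Wimmer}.
\end{Remark}

\subsection{The rational equivalence}

\begin{Proposition}\label{prop:rationalfree}
For rational $M$, the covers $S^{\sqcup a}\sqcup (S')^{\sqcup b}\rightarrow S$ induce equivalences
\[
	(D_nM)_\bq^+\simeq\Sym^n(M^+),\qquad
	(D_nM)_\bq^-\simeq\bigoplus_{a+2b=n}\Sym^a(M^-)\otimes\Sym^b(\Phi(M)_{hC_2}).
\]
\end{Proposition}
\begin{proof}
By descent, the functor $\cy\mapsto C(\cy;N_nM)_\bq^+$ inverts the maps of presheaves over $B\Sigma_n$ which become equivalences after \'etale sheafification. The inclusion of the constant groupoid of $n$-element sets is such a map. This gives the first formula.

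For the minus part we use the real \'etale topology instead. Let $\mathcal G_n$ be the constant presheaf on the groupoid of $n$-element $C_2$-sets, and map it to $B\Sigma_n$ by $I\mapsto(S'\times I)/C_2$. Both presheaves are $1$-truncated, so we can test on stalks whether this is a local equivalence. The stalks are the values on henselian local rings with real closed residue field \cite{Scheiderer}. Over such a ring, finite \'etale covers are the same as finite $C_2$-sets. Hence $(D_nM)^-_\bq\simeq C(\mathcal G_n;N_nM)^-_\bq$. The $C_2$-set with $a$ fixed points and $b$ free orbits contributes
\[
	\big((M^-)^{\otimes a}\otimes\Phi(M)^{\otimes b}\big)_{h(\Sigma_a\times(C_2\wr\Sigma_b))},
\]
which is the stated summand.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}(i)]
Consider the commutative triangle
\begin{center}
\begin{tikzcd}
\NAlg(S)_\bq\arrow[rr]\arrow[rd] && \mathcal A(S)\arrow[ld]\\
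&\SH(S)_\bq.
\end{tikzcd}
\end{center}
Both forgetful functors are conservative and preserve sifted colimits. Their left adjoints send $M$ to $\NSym(M)_\bq$ and to the triple with
\[
	A^+=\Sym(M^+),\qquad A^-=\Sym(M^-\oplus\Phi(M)_{hC_2}).
\]
By \cite[Corollary 4.7.3.16]{HA} it suffices to show that the canonical map from the second free object to the first is an equivalence.

On $(M^-)^{\otimes a}\otimes\Phi(M)^{\otimes b}$ this map is the product of $a$ copies of the universal map $M\rightarrow\NSym(M)$ and $b$ copies of its norm along $c$. This is the structure map of \eqref{eq:free} at $S^{\sqcup a}\sqcup(S')^{\sqcup b}$. Rationally, the projection to the homotopy orbits of a finite group is a split epimorphism. So the canonical map agrees on each summand with the equivalence of Proposition \ref{prop:rationalfree}. The same argument with $b=0$ applies to the plus part.
\end{proof}

\section{The model at the characteristic}\label{sec:char}

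In this section $S$ is an $\Fp$-scheme. There are no real points, so the norm map of the previous section disappears. We show that the free algebras are then polynomial already after localizing at $p$.

\subsection{Free normed spectra}

\begin{Lemma}\label{lem:pgroup}
Let $P\leq\Sigma_n$ be a $p$-group and $d\in\bz$. The trivial torsor induces an equivalence $\iota_P:T^{nd}\rightarrow C(BP;N_nT^d)$.
\end{Lemma}
\begin{proof}
Permutation matrices embed $P$ in $\mathrm{GL}_n(\Fp)$. Being a $p$-group, it lies in the unipotent radical $U$ of a Borel subgroup defined over $\Fp$. Choose a series of normal subgroups $U=U_0\supset\dots\supset U_r=1$ such that $U_i/U_{i+1}\cong\mathbb G_a$ is central in $U/U_{i+1}$. The map $U/U_{i+1}P\rightarrow U/U_iP$ is a torsor under the quotient of $\mathbb G_a$ by a finite subgroup, which is again $\mathbb G_a$. Such torsors are trivial over affine schemes, so $U/P$ is an affine space. Let $Q$ be its base change to $S$.

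The $P$-torsor $U\rightarrow U/P$ defines a map $q:Q\rightarrow BP$. The base change of $q$ along a $P$-torsor $Y\rightarrow X$ is the associated $U$-torsor $(Y\times U)/P\rightarrow X$, which is Zariski locally trivial. Homotopy invariance gives $q_\sharp\one\simeq\one$, and by \eqref{eq:proj}
\[
	C(Q;N_nT^d)\simeq C(BP;N_nT^d).
\]
Let $f$ be the degree $n$ cover of $Q$ classified by $Q\rightarrow BP\rightarrow B\Sigma_n$. The vector bundle $f_*\mathcal O$ is associated with the permutation representation of $P$. It is trivial, because this representation extends to $U$. Hence $N_nT^d$ restricts to the constant object $T^{nd}$ on the affine space $Q$, and the inclusion of the identity coset induces an equivalence $T^{nd}\simeq C(Q;N_nT^d)$.
\end{proof}

\begin{Lemma}\label{lem:unit}
\begin{itemize}
\item[(i)] Let $q:Y\rightarrow X$ be a finite \'etale map of $\Fp$-schemes of degree prime to $p$. Then $\chi(q):\one\rightarrow\one$ is a $p$-local equivalence.
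\item[(ii)] Every permutation acts as the identity on $(T^d)^{\otimes n}$ in the $p$-local homotopy category.
\end{itemize}
\end{Lemma}
\begin{proof}
Equivalences are detected on residue fields \cite[Proposition B.3]{norms}, so in (i) we may take $X=\Spec\kappa$. Then $\chi(q)$ lies in $\GW(\kappa)$ \cite[Theorem 10.12]{norms}, and base change to a separable closure shows that its rank is the degree of $q$. The kernel of the rank is generated by the elements $y=1-\langle a\rangle$. They satisfy $y^2=2y$, and $4y=0$ because $-1$ is a sum of two squares in $\kappa$. So the kernel is a nil ideal, and $\chi(q)$ is a unit in $\GW(\kappa)_{(p)}$.

For (ii), a transposition acts by $\langle-1\rangle^d$. This equals $1$ in $\GW(\Fp)_{(p)}=\bz_{(p)}$.
\end{proof}

\begin{Proposition}\label{prop:poly}
For every $d\in\bz$, the powers of the universal class $x:T^d\rightarrow\NSym(T^d)$ induce an equivalence
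\[
	\bigoplus_{n\geq 0}T^{nd}_{(p)}\overset{\simeq}{\longrightarrow}\NSym(T^d)_{(p)}.
\]
\end{Proposition}
\begin{proof}
We work $p$-locally. By \eqref{eq:free} we must show that $\iota:T^{nd}\rightarrow D_nT^d$ is an equivalence. Let $P\leq\Sigma_n$ be a Sylow $p$-subgroup, of index $m$. The map $q:BP\rightarrow B\Sigma_n$ is representable and finite \'etale of degree $m$. Write $q$ also for the induced map $C(BP;N_nT^d)\rightarrow D_nT^d$, so that $\iota=q\circ\iota_P$.

The composite $q\circ\tau$ is induced by $\chi(q)$, so it is an equivalence by Lemma \ref{lem:unit}(i). Since $\iota_P$ is an equivalence by Lemma \ref{lem:pgroup}, the map $\iota$ is a split epimorphism.

The base change of $q$ along the trivial cover $S\rightarrow B\Sigma_n$ is a disjoint union of $m$ copies of $S$, and each copy maps to $BP$ by a trivial torsor. By naturality of the transfer, $\tau\circ\iota$ is a sum of $m$ maps. Each of them is the composite of a permutation of $(T^d)^{\otimes n}$ with $\iota_P$. Lemma \ref{lem:unit}(ii) gives $\tau\circ\iota=m\cdot\iota_P$. This is an equivalence, so $\iota$ is also a split monomorphism.
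\end{proof}

A class $x\in\pi_{2d,d}E$ of a $p$-local normed spectrum determines a normed map $\NSym(T^d)_{(p)}\rightarrow E$. The zero class determines an augmentation of $\NSym(T^d)_{(p)}$.

\begin{Corollary}\label{cor:quotient}
Let $E$ be a $p$-local normed spectrum and $x\in\pi_{2d,d}E$.
\begin{itemize}
\item[(i)] The underlying $E$-module of the pushout $E\otimes_{\NSym(T^d)_{(p)}}\one_{(p)}$ is the cofiber $E/x$. In particular, $E/x$ is a normed $E$-algebra in which $x=0$.
\item[(ii)] The telescope $E[x^{-1}]$ is a normed $E$-algebra.
\end{itemize}
\end{Corollary}
\begin{proof}
Put $R=\NSym(T^d)_{(p)}$. The augmentation kills the universal class $x$, so it factors through a map of $R$-modules $R/x\rightarrow\one_{(p)}$. By the proposition the unit $\one_{(p)}\rightarrow R/x$ is an equivalence, and hence so is this map. Tensoring with $E$ over $R$ gives (i).

For (ii), let $y$ be the universal class in $E\otimes\NSym(T^{-d})\simeq\bigoplus_{n\geq0} E\otimes T^{-nd}$. The cofiber of $1-xy$ on this sum is the telescope, and it is normed by (i).
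\end{proof}

For example, the Moore spectra $\one/p^r$ are normed over $S$. Passing to filtered colimits, we can also kill infinitely many classes at once.

\subsection{The algebraic equivalence}
A $p$-local normed spectrum $R$ is \emph{pure} if $\pi_{a,w}R=0$ for $a\neq 2w$. An $R$-module is \emph{connective cellular} if it lies in the subcategory generated under colimits by the modules $R\otimes T^d$. The graded ring $R_*$ is commutative by Lemma \ref{lem:unit}(ii).

\begin{Theorem}\label{thm:model}
Let $R$ be pure. The $\infty$-category $\mathcal C$ of normed $R$-algebras with connective cellular underlying module is equivalent to the $\infty$-category of animated graded commutative $R_*$-algebras.
\end{Theorem}
\begin{proof}
By (N1), $\mathcal C$ is closed under sifted colimits and finite coproducts of normed $R$-algebras, hence under all colimits. By Proposition \ref{prop:poly} it contains the free algebras
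\[
	R[y_1,\dots,y_r]=R\otimes\NSym(T^{d_1}\oplus\dots\oplus T^{d_r}).
\]
These are pure, and their coefficient rings are the graded polynomial rings $R_*[y_1,\dots,y_r]$. So the mapping spaces between them are discrete, and $A\mapsto A_*$ identifies the full subcategory $\mathcal P$ which they span with the category of finitely generated graded polynomial $R_*$-algebras.

For $A\in\mathcal C$ the mapping spectrum from $T^d$ to $A$ is connective, by purity of $R$ and compactness of $T^d$. Its underlying space is the space of maps from $R\otimes\NSym(T^d)$ to $A$. These functors of $A$ therefore preserve sifted colimits, and they are jointly conservative by cellularity. Thus the objects of $\mathcal P$ are compact projective generators of $\mathcal C$, and $\mathcal C$ is the animation of $\mathcal P$ \cite[Proposition 5.5.8.22]{HTT}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}(ii)]
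The higher $K$-groups of a finite field of characteristic $p$ are finite of order prime to $p$ \cite{Quillen}. So over an algebraic extension of $\Fp$ the spectrum $\KGL_{(p)}$ is pure, with coefficients $\bz_{(p)}[\beta^{\pm1}]$. Graded algebras over this ring are equivalent to $\bz_{(p)}$-algebras.
\end{proof}

\section{Nilpotence}

Unless stated otherwise, $S$ remains an $\Fp$-scheme.

\subsection{Algebraic cobordism}
We call a motivic spectrum an \emph{even complex} if it has a finite filtration whose subquotients are of the form $T^d$, $d\in\bz$. An \emph{odd complex} is the suspension of an even one. Even complexes are dualizable, and their duals are even.

\begin{Proposition}\label{prop:odd}
Let $W$ be an odd complex. Then $(D_nW)_{(p)}\simeq 0$ for all large $n$. In particular, every element of $\pi_{**}W$ becomes nilpotent in $\NSym(W)_{(p)}$.
\end{Proposition}
\begin{proof}
There is a filtration $0=W_0\rightarrow\dots\rightarrow W_r=W$ in which $W_i$ is the cofiber of a map $z_i:T^{d_i}\rightarrow W_{i-1}$. The functor $\NSym$ preserves pushouts, so Corollary \ref{cor:quotient} gives
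\[
	\NSym(W_i)_{(p)}\simeq\NSym(W_{i-1})_{(p)}\otimes_{\NSym(T^{d_i})_{(p)}}\one_{(p)}\simeq\NSym(W_{i-1})_{(p)}/z_i.
\]
By induction, $\NSym(W)_{(p)}$ is a compact object of $\SH(S)_{(p)}$. Its identity map therefore factors through finitely many summands of \eqref{eq:free}, and the other summands vanish. Finally, the $n$-th power of an element of $\pi_{**}W$ factors through $D_nW$.
\end{proof}

\begin{Lemma}\label{lem:cells}
The unit $\one\rightarrow\MGL$ is a sequential colimit of maps $\one\rightarrow X_r$ whose cofibers are even complexes.
\end{Lemma}
\begin{proof}
By base change we may take $S=\Spec\Fp$. Let $X_r=T^{-r}\otimes\Th(\gamma)$, where $\gamma$ is the tautological bundle on the Grassmannian of $r$-planes in $2r$-space. The unit is the inclusion of the fiber over the base point. Choose a Schubert decomposition whose open cell $V_0$ contains this point. There are open subsets $V_0\subset V_1\subset\cdots$ exhausting the Grassmannian such that each $V_j\smallsetminus V_{j-1}$ is a single cell.

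Vector bundles on an affine space over a field are trivial. Hence $\one\simeq T^{-r}\otimes\Th(\gamma|_{V_0})$. By homotopy purity, each cofiber $\Th(\gamma|_{V_j})/\Th(\gamma|_{V_{j-1}})$ is the Thom spectrum of a vector bundle on a cell, and so it is a power of $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Suppose that $E\otimes\MGL\simeq0$. Since $\one$ is compact, the map $\one\rightarrow E\otimes X_r$ is null for some $r$. Let $\varphi:F\rightarrow\one$ be the fiber of $\one\rightarrow X_r$. The unit of $E$ then lifts along $E\otimes\varphi:E\otimes F\rightarrow E$. As $F$ is dualizable, this says that the unit factors as
\[
	\one\xrightarrow{\ \varphi^\vee\ }F^\vee\longrightarrow E.
\]
By Lemma \ref{lem:cells}, $F^\vee\simeq\Sigma(X_r/\one)^\vee$ is an odd complex. The second map extends to a map of normed spectra $\NSym(F^\vee)_{(p)}\rightarrow E$, which sends $\varphi^\vee$ to $1$. By Proposition \ref{prop:odd} the class $\varphi^\vee$ is nilpotent. Hence $1=0$ in $\pi_{0,0}E$, and $E\simeq 0$.

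For the second statement, let $E$ be any $p$-local normed spectrum and let $x\in\pi_{**}E$ be normed nilpotent in $E\otimes\MGL$. If $x$ is invertible in a normed $E$-algebra $E'$, then $E'\otimes\MGL\simeq0$, and so $E'\simeq0$. The converse is immediate.
\end{proof}

\begin{Corollary}
\begin{itemize}
\item[(i)] If $E$ is a $p$-local normed spectrum, then $x\in\pi_{2d,d}E$ is nilpotent if and only if its image in $\pi_{2d,d}(E\otimes\MGL)$ is nilpotent.
\item[(ii)] In characteristic $2$, a normed spectrum on which $\eta$ is invertible is zero.
\end{itemize}
\end{Corollary}
\begin{proof}
For (i), apply Theorem \ref{thm:A} to the normed spectrum $E[x^{-1}]$. In (ii), the relation $\eta(1+\langle-1\rangle)=0$ gives $2=0$, so the spectrum is $2$-local. It is $\MGL$-acyclic because $\eta$ vanishes in $\MGL$.
\end{proof}

Part (ii) supplies the characteristic which is excluded in \cite[Example 12.11]{norms}.

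\subsection{Motivic cohomology}

\begin{proof}[Proof of Theorem \ref{thm:B}]
First let $S$ be a non-empty $\Fp$-scheme. The spectrum $E=\KGL/p\simeq\KGL_{(p)}/p$ is normed by Corollary \ref{cor:quotient}. Over a finite field it is the algebra corresponding to $\Fp$ in Theorem \ref{thm:D}(ii). It is non-zero, since its restriction to a point $\Spec\kappa$ has $\pi_{0,0}=K_0(\kappa)/p$. Being oriented, $E$ is a retract of $E\otimes\MGL$, which is therefore non-zero.

The formal group law of $E$ is multiplicative with invertible Bott element, so it has height $1$. The law of $\HZ$ is additive, so it has infinite height in a ring where $p=0$. By Section \ref{sec:oriented} we get $E\otimes\HZ\simeq0$.

For general $S$, let $i:Z\rightarrow S$ be the closed subscheme defined by $p$, which is non-empty. The spectrum $E=i_*(\KGL_Z/p)$ is normed by (N1), and $p=0$ in $\pi_{0,0}E$. The functor $i_*$ is conservative and satisfies the projection formula, while $\HZ$ and $\MGL$ are stable under base change. So the two assertions about $E$ follow from those over $Z$.
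\end{proof}

\subsection{Morava $K$-theories}

\begin{Definition}\label{def:morava}
For $0\leq n\leq\infty$, let $J_n$ be the set of integers $i\geq1$ which are not of the form $p^j-1$ with $j\leq n$. Over any base we define the $\MGL$-modules
\[
	k(n)=\MGL_{(p)}/(v_j,\ x_i\mid j<n,\ i\in J_n),\qquad K(n)=k(n)[v_n^{-1}],
\]
where $K(\infty)=k(\infty)$.
\end{Definition}

These modules are compatible with base change. Over an $\Fp$-scheme they are normed $\MGL$-algebras by Corollary \ref{cor:quotient}, and $K(n)$ has height $n$.

\begin{Lemma}\label{lem:height}
Let $B$ be a non-zero oriented $p$-local $E_\infty$-ring of height $n$. Then $B\otimes K(n)\not\simeq0$.
\end{Lemma}
\begin{proof}
Let $L_{(p)}$ act on $B\otimes\MGL$ through the second factor. The $v_j$ with $j<n$ act as zero, and for finite $n$ the element $v_n$ acts as a unit. The remaining generators give a map
\[
	B_*[x_i\mid i\in J_n]\longrightarrow B_*[b_1,b_2,\dots].
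\]
Over the source there are two formal group laws: that of $B$, and the universal law of height $n$ with the same $v_n$. The target represents the strict isomorphisms between them, so the map is faithfully flat by Lazard's theorem.

It follows that the $x_i$ with $i\in J_n$ form a regular sequence on $\pi_{**}(B\otimes\MGL)$ with non-zero quotient. Thus the ring $B'=B\otimes\MGL_{(p)}/(x_i\mid i\in J_n)$ is non-zero. We obtain $B\otimes K(n)$ from $B'$ by killing the classes $v_j$, $j<n$, which are already zero in $B'$. Each such step contains the previous ring as a retract, so the unit remains non-zero. For $n=\infty$ it is also non-zero in the colimit, by compactness of $\one$.
\end{proof}

It remains to see that $K(n)$ is not zero. In place of a Hopkins--Morel equivalence at the characteristic, we specialize from characteristic zero. This device is due to Frankland--Spitzweck \cite{FS}.

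\begin{Proposition}\label{prop:nonzero}
If $S$ is non-empty, then $K(n)\not\simeq0$ for all $0\leq n\leq\infty$.
\end{Proposition}
\begin{proof}
For $n=0$ and $n=\infty$, apply Lemma \ref{lem:height} to $\HZ_\bq$ and $\HZ/p$. Now let $0<n<\infty$ and $d=p^n-1$.

If $K(n)$ vanishes over $S$, then its unit is null over a residue field of $S$. By continuity \cite[Section 4.3]{CD} it is null over a non-zero finitely generated $\Fp$-algebra, and hence over a finite field. So we may assume that $S=\Spec\kappa$ with $\kappa$ finite.

Choose a discrete valuation ring of characteristic zero with residue field $\kappa$. Let $i$ and $j$ be the inclusions of its closed and generic points, and put $\Psi=i^*j_*$. This functor is exact and commutes with tensoring by $T$. Spitzweck's spectrum satisfies $i^*\HZ\simeq\HZ$ and $i^!\HZ\simeq T^{-1}\otimes\HZ$, see \cite[Sections 7--9]{Spitzweck} and \cite{FS}. The localization triangle thus gives a cofiber sequence
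\[
	T^{-1}\otimes\HZ/p\longrightarrow\HZ/p\longrightarrow\Psi(\HZ/p)
\]
over $\kappa$. Since motivic cohomology vanishes in negative weights, we conclude that
\begin{equation}\label{eq:psi}
	\pi_{*,w}\Psi(\HZ/p)=0\ \text{ for }w>0,\qquad 1\neq0\ \text{ in }\pi_{0,0}\Psi(\HZ/p).
\end{equation}

Over the generic point, \eqref{eq:HM} identifies $k(n)/v_n$ with $\HZ/p$, compatibly with units. Hence there is a cofiber sequence
\[
	T^d\otimes\Psi k(n)\xrightarrow{\ v_n\ }\Psi k(n)\longrightarrow\Psi(\HZ/p).
\]
By \eqref{eq:psi}, the class $1\in\pi_{0,0}\Psi k(n)$ is non-zero, and multiplication by $v_n$ is injective on $\pi_{*,w}\Psi k(n)$ for all $w\geq0$. So $v_n^N\cdot1\neq0$ in $\Psi k(n)$ for every $N$.

The unit $\mathrm{id}\rightarrow j_*j^*$ induces a map $k(n)\rightarrow\Psi k(n)$ over $\kappa$ which preserves $1$ and commutes with $v_n$. Therefore $v_n$ is not nilpotent in $k(n)$ over $\kappa$, and $K(n)\not\simeq0$.
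\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We have seen that $K(n)$ is normed and non-zero. The rings $K(m)\otimes K(n)$ for $m\neq n$ and $\HZ\otimes K(n)$ for $0<n<\infty$ have two orientations of different heights, so they vanish. This proves (i).

For (ii), let $E$ be a non-zero $p$-local normed spectrum. By Theorem \ref{thm:A}, the normed spectrum $A_0=E\otimes\MGL$ is non-zero. Define normed spectra $A_{n+1}=A_n/v_n$ using Corollary \ref{cor:quotient}.

If some $A_n[v_n^{-1}]$ is non-zero, call it $B$. It has height $n$. Otherwise $v_n$ is nilpotent in $A_n$ for every $n$. A nilpotent element of a non-zero ring is not a unit, so by induction all the $A_n$ are non-zero. By compactness of $\one$ the colimit $B=\colim_nA_n$ is then non-zero, and it has height $n=\infty$.

In both cases Lemma \ref{lem:height} gives $B\otimes K(n)\not\simeq0$. This is an algebra over $E\otimes K(n)$, so $E\otimes K(n)\not\simeq0$.
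\end{proof}

\end{document}
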